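\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\BK}{\mathsf{K}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Injectivity of the regulator on cuspidal elements]{Injectivity of the regulator on cuspidal elements of Fermat motives, and Bessel moments}
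\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Beilinson regulator is injective on the part of $K_2$ of a Fermat curve which is generated by functions with cuspidal divisors, for every degree and over every number field, and we determine the rank of this part. The proof rests on a new expression of the regulators as moments of Bessel functions.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective curve $C$ over a number field $k$, the Beilinson conjecture \cite{beilinson} predicts that the regulator map
$$r_\sD\otimes\R\colon H^2_\sM(C,\Q(2))_\Z\otimes\R\longrightarrow H^2_\sD(C_\R,\R(2))$$
is bijective, and that its determinant is a special value of the $L$-function. Surjectivity asks for sufficiently many elements. Injectivity asks that every linear relation among regulators should already hold in $K_2$. This paper deals with the second question for the Fermat curve
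$$X_N\colon x^N+y^N=1\qquad(N\geq3).$$

The cusps of $X_N$ are its $3N$ points on the coordinate lines of $\mathbb{P}^2$. We call an element of motivic cohomology \emph{cuspidal} if over $\Qb$ it is a linear combination of symbols of functions whose zeros and poles are cusps. Such elements were first studied by Ross \cite{ross}, who proved that $e_N=\{1-x,1-y\}$ has non-zero regulator.

The motive $h^1(X_N)$ is the sum of motives $X_N^{a,b}$ of rank one, where $a$, $b$ and $c=-a-b$ are non-zero in $\Z/N\Z$. The main theorem of Otsubo \cite[Theorem 4.14]{otsubo} expresses the regulator of the $(a,b)$-component of $e_N$ by hypergeometric values and shows that it vanishes at no infinite place. So the cuspidal elements of each $X_N^{a,b}$ have a regulator image of rank at least one.

Permuting the coordinates gives two more elements. In \cite{otsubo} the rank is shown to be $2$ for $N=5$, where there is an earlier numerical result of Kimura \cite{kimura}, and $3$ for $N=7$ and distinct $a,b,c$. It is remarked there that the rank is at least $2$ for odd $N\geq5$. Further cases with $\varphi(N)\leq6$ are settled by numerical computation in \cite{otsubo-jacobi}. An analogue of $e_N$ in $K_4$ was recently found by Brunault, Lilienfeldt and Nemoto \cite{bln}.

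Our main result, Theorem \ref{main}, determines the rank in all cases and proves that there is no kernel.

\medskip
\noindent\emph{For every $N$ and every number field, $r_\sD\otimes\R$ is injective on the real span of the cuspidal elements. Over a field containing $\mu_{2N}$, the cuspidal part of the motivic cohomology of $X_N^{a,b}$ has dimension equal to the number of distinct elements among $a,b,c$. The only exception occurs when $(a,b,c)$ is a permutation of $\pm\frac N6(1,2,3)$, and then the dimension is $2$.}
\medskip

The new analytic ingredient is that each of Otsubo's regulators is, up to an elementary factor, a sum of two integrals
$$\int_0^\infty t\,\BK_0(t)\BK_{1-\alpha}(t)\BK_\beta(t)\BK_\gamma(t)\,dt\qquad(\alpha+\beta+\gamma=1),$$
where $\BK_\nu$ is the modified Bessel function. It follows that at every place the absolute values of the three regulators are the sides of a triangle. Linear independence is thereby reduced to elementary questions on signs. The idea of combining signs with inequalities comes from the treatment of $N=5,7$ in \cite[\S4.12]{otsubo}. In the exceptional case the regulators satisfy one more relation, and we prove it in $K_2$.

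Our result falls short of the full conjecture. We do not prove injectivity on the whole motivic cohomology, which for large $N$ is expected to be much bigger than its cuspidal part. Nor do we prove the formula for the $L$-value.

In \S2 we find generators of the cuspidal part and prove the relations among them. The main results are stated in \S3.2. The regulators are calculated in \S3.3 and \S3.4, and their independence is proved in \S3.5. We close with examples.

\section{Cuspidal elements}

\subsection{Symbols on curves}

We regard $\Qb$ as a subfield of $\C$. For a smooth connected projective curve $C$ over $\Qb$, put $K(C)=K_2(\Qb(C))\otimes\Q$, written additively. The kernel of the tame symbols is
$$H(C)=H^2_\sM(C,\Q(2))\subset K(C).$$
If $C$ has a model over a number field $k$, the motivic cohomology of the model is $H(C)^{\Gal(\Qb/k)}$, by the transfer.

Let $D(C)\subset K(C)$ be spanned by the symbols $\{c,f\}$ with $c\in\Qb^*$. We write $\equiv$ for congruence modulo $D(C)$. The following facts are standard.

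\begin{lemma}\label{symbols}\
\begin{enumerate}
\item If non-zero powers of $f$ and $f'$ lie in a common subfield $\Qb(t)$, then $\{f,f'\}\equiv0$.
\item $H(C)\cap D(C)=0$.
\item If a finite group $\Gamma$ acts on $C$ with rational quotient, then $K(C)^\Gamma\subset D(C)$.
\item If $C$ is an elliptic curve, translations act trivially on $K(C)/D(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows by bilinearity from the Steinberg relation $\{\frac{t-a}{b-a},\frac{t-b}{a-b}\}=0$.

For (ii), write an element of $D(C)$ as $\sum_j n_j\{c_j,f_j\}$ with $n_j\in\Q^*$ and multiplicatively independent $c_j$. If its tame symbols vanish, every $f_j$ is constant. Now use $K_2(\Qb)\otimes\Q=0$ \cite{garland}.

Since $K(C)^\Gamma=K(C/\Gamma)$, (iii) follows from (i). By (iii), each involution $P\mapsto Q-P$ of an elliptic curve acts on $K(C)/D(C)$ as $-1$. A translation is a product of two such involutions, which gives (iv).
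\end{proof}

\subsection{Fermat curves and group actions}

Put $\ve=\exp(\pi\sqrt{-1}/N)$ and $L=\Q(\ve)$. We use the symmetric model
$$X\colon x_0^N+x_1^N+x_2^N=0,$$
with indices in $\Z/3\Z$. There are three isomorphisms over $L$,
$$\phi_i\colon X\longrightarrow X_N;\qquad (x,y)=(\ve x_{i+1}/x_i,\ \ve x_{i+2}/x_i),$$
and we identify the two curves by $\phi_2$.

The group $G=\mu_N^3/\mu_N$ acts on $X$ by scaling the coordinates. Let $G_i\simeq\mu_N$ be the subgroup which scales only $x_i$. The characters of $G$ are
$$\theta^\ba(\zeta_0,\zeta_1,\zeta_2)=\zeta_0^{a_0}\zeta_1^{a_1}\zeta_2^{a_2},\qquad \ba\in(\Z/N\Z)^3,\quad a_0+a_1+a_2=0.$$
The associated projectors $p^\ba=N^{-2}\sum_{g\in G}\theta^\ba(g)^{-1}g^*$ act on $K(X)\otimes\C$.

Let $I_N$ be the set of $\ba$ with all $a_i\neq0$. We represent the entries of $\ba\in I_N$ by integers $0<a_i<N$. Such an $\ba$ corresponds to the motive $X_N^{a_0,a_1}$ of \cite{otsubo}. It is \emph{primitive} if $\gcd(N,a_0,a_1,a_2)=1$.

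\begin{definition}
An element $\ba\in I_N$ is \emph{exceptional} if $6\mid N$ and $\ba$ is a permutation of $\pm\frac N6(1,2,3)$. Put
$$d(\ba)=\begin{cases}2&\text{if $\ba$ is exceptional},\\ \sharp\{a_0,a_1,a_2\}&\text{otherwise}.\end{cases}$$
\end{definition}

\subsection{Generators}

Let $A\subset\Qb(X)^*$ be the group of functions whose divisors are supported on the cusps $x_0x_1x_2=0$. It contains the constants.

\begin{definition}
Let $S_N$ be the intersection of $H(X)$ with the $\Q$-span of $\{A,A\}$. For a number field $k$, put
$$S_{N,k}=S_N\cap H^2_\sM(X_{N,k},\Q(2)).$$
Put also $S_N^\ba=p^\ba(S_N\otimes\C)$.
\end{definition}

By \cite{ross} (see also \cite[\S4.5]{otsubo}), all elements of $H^2_\sM(X_{N,k},\Q(2))$ are integral, and $e_N$ has torsion tame symbols. Hence we have elements
$$\xi_i=\phi_i^*e_N=\{1-\ve x_{i+1}/x_i,\ 1-\ve x_{i+2}/x_i\}\in S_{N,L}.$$
We normalize their components by
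$$\xi_i^\ba=\ve^{a_i}\cdot p^\ba\xi_i\in S_N^\ba\qquad(\ba\in I_N).$$

\begin{remark}
For $N\geq4$, the cusps are the only points which differ from a cusp by a torsion divisor class \cite{ctt}. So Bloch's construction from torsion points \cite{bloch} cannot enlarge $S_N$ by adding points to the cusps.
\end{remark}

The next proposition goes back to the work of Rohrlich \cite{rohrlich} and Ross \cite{ross}. We include a proof.

\begin{proposition}\label{generators}
If $\ba\notin I_N$, then $S_N^\ba=0$. If $\ba\in I_N$, then $S_N^\ba$ is spanned by $\xi_0^\ba,\xi_1^\ba,\xi_2^\ba$. In particular, $S_N=S_{N,L}$.
\end{proposition}

\begin{proof}
If $a_i=0$, then $G_i$ fixes $S_N^\ba$. As $X/G_i$ is rational, $S_N^\ba=0$ by Lemma \ref{symbols} (ii), (iii).

Let $\ba\in I_N$. Let $A_i\subset A$ be generated by the constants, the monomials $x_j/x_l$, and the functions $1-\eta x_{i+1}/x_{i+2}$ with $\eta^N=-1$. The line $x_{i+2}=\eta x_{i+1}$ meets $X$ in a single cusp with multiplicity $N$, and every cusp arises from such a line. Hence $A_0,A_1,A_2$ span $A\otimes\Q$.

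The group $G_i$ acts trivially on $A_i\otimes\Q$, while $\theta^\ba$ is non-trivial on $G_i$. Therefore
\begin{equation}\label{same}
p^\ba\{A_i,A_i\}=0.
\end{equation}
In particular, $p^\ba$ kills every symbol in $\{A,A\}$ with a constant or monomial entry. By bilinearity there remain only the symbols
$$\{1-\eta x_{i+1}/x_i,\ 1-\eta'x_{i+2}/x_i\},\qquad \eta^N=\eta'^N=-1.$$
These are the $G$-translates of the $\xi_i$.
\end{proof}

\subsection{Relations among cuspidal elements}

The first relation was observed for the regulators in \cite{otsubo}, \cite{otsubo-jacobi}.

\begin{lemma}\label{equal}
If $\ba\in I_N$ and $a_i=a_j$, then $\xi_i^\ba=\xi_j^\ba$.
\end{lemma}

\begin{proof}
By cyclic symmetry, assume $a_0=a_1$. The involution $\iota$ exchanging $x_0$ and $x_1$ commutes with $p^\ba$, and $\iota^*\xi_0=-\xi_1$. Hence $\xi_0^\ba-\xi_1^\ba=(1+\iota^*)\xi_0^\ba$. This element is fixed by the group of order $2N$ generated by $\iota$ and the elements $(\zeta,\zeta^{-1},1)\in G$. The invariant function $x_0x_1/x_2^2$ has degree $2N$, so the quotient curve is rational. Now apply Lemma \ref{symbols} (ii), (iii).
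\end{proof}

The exceptional relation comes from the elliptic curve
$$E\colon v^2=u(u^2+6u-3)=(u-1)^3+(3u-1)^2.$$
We use Fourier analysis on torsion points, as in \cite{bloch}.

\begin{lemma}\label{elliptic}
Put $f=\dfrac{u^3}{(u-1)^4}$ and $w=\dfrac{v+3u-1}{v-3u+1}$. Then $\{f,w\}\equiv0$ in $K(E)$.
\end{lemma}

\begin{proof}
The point $P=(1,2)$ has order $3$, since $\dv(v-3u+1)=3[P]-3[O]$. The point $T=(0,0)$ has order $2$. Let $Z\simeq\Z/6\Z$ be the group they generate. We have
$$\dv f=2[O]+6[T]-4[P]-4[-P],\qquad \dv w=3[-P]-3[P].$$

The symbol induces a bilinear pairing on the complex divisors of degree zero supported on $Z$, with values in $(K(E)/D(E))\otimes\C$. It is $Z$-invariant by Lemma \ref{symbols} (iv). For a non-trivial character $\chi$ of $Z$, put $\delta_\chi=\frac16\sum_{z\in Z}\overline{\chi(z)}[z]$. By invariance, $\delta_\chi$ and $\delta_{\chi'}$ pair to zero unless $\chi'=\overline\chi$.

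The coefficient of $\delta_\chi$ in $\sum n_z[z]$ is $\sum n_z\chi(z)$. If $\chi$ has order $6$, its coefficient in $\dv f$ is $2-6+4=0$. If $\chi$ has order $2$, its coefficient in $\dv w$ is $0$. So only the characters of order $3$ can contribute.

The isogeny with kernel $\{O,T\}$ is
$$(u,v)\longmapsto(u',v')=\Bigl(\frac{v^2}{u^2}-4,\ \frac{v(u^2+3)}{u^2}\Bigr),\qquad v'^2=u'^3+64,$$
and it maps $P$ to $(0,8)$. For $\chi$ of order $3$, the divisor $\delta_\chi$ is the pull-back of a divisor of degree zero supported on $O$ and $(0,\pm8)$. It is thus a linear combination of $\dv(v'-8)$ and $\dv(v'+8)$. These pair to zero by Lemma \ref{symbols} (i).
\end{proof}

\begin{proposition}\label{six}
Let $N=6$ and $\ba=\pm(1,2,3)$. Then $\xi_2^\ba=3\kappa\,\xi_0^\ba$ for a root of unity $\kappa$.
\end{proposition}

\begin{proof}
We use the coordinates $x,y$ with $x^6+y^6=1$, so that $\xi_2=\{1-x,1-y\}$. Put $t=x/y$. The Steinberg relation for $(1-x)/(1-y)$ gives
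$$\xi_2=\Bigl\{\frac{1-x}{1-y},\,x-y\Bigr\}\equiv\Bigl\{\frac{1-x}{1-y},\,1-t\Bigr\}.$$
The congruence holds by Lemma \ref{symbols} (i), because $y^6\in\Qb(x)$. Put
$$w=\frac{1+x^3-y^3}{1-x^3+y^3},\qquad\text{so that}\quad w^2=\frac{(1+x^3)(1-y^3)}{(1-x^3)(1+y^3)}.$$
Summing over the substitutions $(x,y)\mapsto(\zeta x,\zeta y)$, we get
\begin{equation}\label{average}
\sum_{\zeta\in\mu_6}\zeta^3\,(\zeta,\zeta,1)^*\xi_2\equiv\{w^{-2},1-t\}=2\{1-t,w\}.
\end{equation}

There is a morphism $X_6\to E$ given by
$$u=\frac{x^2+y^2}{(x-y)^2},\qquad v=\frac2{(x-y)^3}.$$
Indeed $u-1=2xy/(x-y)^2$ and $3u-1=(x^3-y^3)v$, and the equation of $E$ follows. The function $w$ of Lemma \ref{elliptic} pulls back to our $w$, and $f$ pulls back to $(1+t^2)^3(1-t)^2/(16t^4)$. Moreover $\{t,w\}\equiv0$, since $t^3$ and $w$ belong to $\Qb(x^3,y^3)$, the function field of a conic. Hence Lemma \ref{elliptic} yields
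$$2\{1-t,w\}\equiv-3\{1+t^2,w\}
=\frac32\Bigl\{1+t^2,\frac{1-x^3}{1+x^3}\Bigr\}-\frac32\Bigl\{1+t^2,\frac{1-y^3}{1+y^3}\Bigr\}.$$

Now apply $p^\ba$. The left side of \eqref{average} becomes $6p^\ba\xi_2$. The last symbol above is invariant under $x\mapsto-x$, so it is killed, $a_0$ being odd.

Let $G'\subset G$ be the group of order $12$ acting by $(x,t)\mapsto(\zeta x,\pm t)$ with $\zeta\in\mu_6$. On $G'$ we have $\theta^\ba=\zeta^3$, and
$$\Bigl\{1+t^2,\frac{1-x^3}{1+x^3}\Bigr\}=\sum_{g\in G'}\theta^\ba(g)\,g^*\{1-\sqrt{-1}\,t,\,1-x\}.$$
It follows that $6p^\ba\xi_2\equiv18\,p^\ba\{1-\sqrt{-1}\,t,1-x\}$. Up to constant and monomial factors in its entries, the last symbol is a $G$-translate of $\xi_0$. By \eqref{same}, its projection is $p^\ba\xi_0$ times a root of unity. Finally, the congruence is an equality by Lemma \ref{symbols} (ii).
\end{proof}

\begin{corollary}\label{upper}
For every $\ba\in I_N$, we have $\dim_\C S_N^\ba\leq d(\ba)$.
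\end{corollary}

\begin{proof}
By Proposition \ref{generators} and Lemma \ref{equal}, only the exceptional case remains. Permutations of the coordinates preserve $S_N$, so we may assume that $N=6m$ and $\ba=m\ba'$ with $\ba'=\pm(1,2,3)$.

Let $\pi$ be the map $(x_i)\mapsto(x_i^m)$ to the curve of degree $6$, and write $\xi_i'$ for the elements on that curve. Factoring both entries of $\{1-x^m,1-y^m\}$ gives $\pi^*\xi_i'=\sum_{g^m=1}g^*\xi_i$. Hence $\pi^*p^{\ba'}\xi_i'=m^2p^\ba\xi_i$, and the relation of Proposition \ref{six} pulls back to $X$.
\end{proof}

\section{Regulators of cuspidal elements}

\subsection{Regulator}

For a curve $C$ over a number field $k$, the map $r_\sD$ is the collection, over all embeddings $\tau\colon k\hookrightarrow\C$, of the maps
$$H^2_\sM(C,\Q(2))\longrightarrow H^2_\sM(C_\tau,\Q(2))\overset{r}{\longrightarrow}H^1(C_\tau(\C),\R(1)).$$
The complex regulator $r$ commutes with pull-backs.

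For $0<\alpha,\beta<1$, put
\begin{gather*}
\widetilde F(\alpha,\beta)=\iint_{u,v>0,\ u+v<1}\frac{u^{\alpha-1}v^{\beta-1}}{(1-u)(1-v)}\,du\,dv,\\
F(\alpha,\beta)=\widetilde F(\alpha,\beta)-\widetilde F(1-\alpha,1-\beta).
\end{gather*}
The integral converges, and is a value of Appell's function $F_3$ up to a gamma factor \cite[\S4.9]{otsubo}. We use Otsubo's formula in the following form, where $B$ is the beta function.

\begin{theorem}[{\cite[Theorem 4.14 and \S4.8]{otsubo}}]\label{otsubo}
Put $\omega_N^{a,b}=x^{a-1}y^{b-N}dx$. In $H^1(X_N(\C),\C)$ we have
$$r(e_N)=-\frac1{2N}\sum_{\substack{0<a,b<N\\ a+b\neq N}}\frac{F(a/N,b/N)}{B(a/N,b/N)}\,\omega_N^{a,b}.$$
\end{theorem}

For $h\in(\Z/2N\Z)^*$, let $\tau_h\colon L\hookrightarrow\C$ be the embedding with $\tau_h(\ve)^h=\ve$. Since $X$ is defined over $\Q$, the $\tau_h$-component of the regulator extends to a $\C$-linear map
$$r_h\colon S_N\otimes\C\longrightarrow H^1(X(\C),\C).$$

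\subsection{Main results}

Fix $\ba\in I_N$. For $h\in(\Z/2N\Z)^*$, define $b_i,\beta_i$ and $s_i(h)$ by
$$b_i\equiv ha_i\pmod N,\quad 0<b_i<N,\qquad \beta_i=\frac{b_i}N,\qquad s_i(h)=\sgn\sin\frac{\pi ha_i}N.$$
Let $\Sigma_\ba$ be the set of $h$ for which $\beta_0+\beta_1+\beta_2=1$. It contains exactly one of $h$ and $-h$. For $h\in\Sigma_\ba$, we have the holomorphic form
$$\omega^\bb=x_0^{b_0-1}x_1^{b_1-1}x_2^{b_2-1}\,\frac{x_i\,dx_{i+1}-x_{i+1}\,dx_i}{x_{i+2}^{N-1}},$$
which does not depend on $i$.

\begin{definition}
For positive real numbers $\beta=(\beta_0,\beta_1,\beta_2)$ with sum $1$, put
\begin{gather*}
M_i(\beta)=\int_0^\infty t\,\BK_0(t)\BK_{1-\beta_i}(t)\BK_{\beta_{i+1}}(t)\BK_{\beta_{i+2}}(t)\,dt,\\
R_i(\beta)=M_{i+1}(\beta)+M_{i+2}(\beta),
\end{gather*}
where $\BK_\nu(t)=\BK_{-\nu}(t)=\frac12\int_0^\infty e^{-t(U+1/U)/2}U^{\nu-1}dU$. These numbers are positive. Their finiteness will follow from the proof of Proposition \ref{bessel}.
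\end{definition}

\begin{theorem}\label{main}
Let $N\geq3$.
\begin{enumerate}
\item For $\ba\in I_N$ and $h\in\Sigma_\ba$, we have
$$r_h(\xi_i^\ba)=-\frac{4\,s_i(h)R_i(\beta)}{N\,\Gamma(\beta_0)\Gamma(\beta_1)\Gamma(\beta_2)}\;\omega^\bb.$$
\item For every $\ba\in I_N$, we have $\dim_\C S_N^\ba=d(\ba)$.
\item For every number field $k$, the map
$$r_\sD\otimes\R\colon S_{N,k}\otimes\R\longrightarrow H^2_\sD((X_{N,k})_\R,\R(2))$$
is injective.
\end{enumerate}
\end{theorem}

We draw two consequences before turning to the proof.

\begin{corollary}\label{total}
If $\mu_{2N}\subset k$, then the dimension of $S_{N,k}$, and that of the real span of its regulator image, is
$$\begin{cases}
3(N-1)(N-3)&\text{if }\gcd(N,6)=1,\\
3(N-1)(N-3)+2&\text{if }\gcd(N,6)=3,\\
3(N-2)^2&\text{if }\gcd(N,6)=2,\\
3(N-2)^2-10&\text{if }\gcd(N,6)=6.
\end{cases}$$
\end{corollary}

\begin{proof}
We sum $d(\ba)$ over the $(N-1)(N-2)$ elements of $I_N$. Each of the three equations $a_i=a_j$ has $N-\gcd(N,2)$ solutions in $I_N$. If $3\mid N$, two elements have all entries equal. If $6\mid N$, twelve elements are exceptional.
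\end{proof}

For primitive $\ba=(a,b,c)$, let $X_N^{[a,b]}$ be the motive over $\Q$ defined by the sum of the projectors in the $(\Z/N\Z)^*$-orbit of $\ba$. Its Deligne cohomology has dimension $\varphi(N)/2$ \cite[\S4]{otsubo}.

\begin{corollary}\label{rational}
The cuspidal part of $H^2_\sM(X_N^{[a,b]},\Q(2))$ has dimension
$$\begin{cases}
d(\ba)&\text{if $N$ is odd},\\
d(\ba)-1&\text{if $N$ is even and $c$ is odd},\\
1&\text{if $N$ and $c$ are even}.
\end{cases}$$
It maps onto a $\Q$-structure of the Deligne cohomology exactly in the following cases:
\begin{enumerate}
\item $N\leq6$;
\item $N=7,9$, and $a,b,c$ are distinct;
\item $N=8,10,12$, the entries $a,b,c$ are distinct, and $c$ is odd.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Gal(L/\Q)$ act through the model $X_N$. It permutes transitively the spaces $S_N^{h\ba}$, and the stabilizer of $\ba$ is $\Gal(L/\Q(\mu_N))$. So we need the invariants of the latter group in $S_N^\ba$. For odd $N$ the group is trivial.

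For even $N$ it is generated by $\ve\mapsto-\ve$. We have
$$\xi_0=\{1-\ve y/x,\,1-\ve^2/x\},\quad \xi_1=\{1-\ve^2/y,\,1-\ve x/y\},\quad \xi_2=e_N.$$
So the generator multiplies $\xi_0^\ba,\xi_1^\ba,\xi_2^\ba$ by $(-1)^b,(-1)^a,1$. These three elements are non-zero by Theorem \ref{main} (i), and exactly one of $a,b,c$ is even. This gives the dimension. By Theorem \ref{main} (iii), it remains to compare it with $\varphi(N)/2$.
\end{proof}

\subsection{Calculation of the regulators}

Let $h\in\Sigma_\ba$ and $\eta=\tau_h(\ve)$. For $g\in G$ we have $r_h\circ g^*=\tau_h(g)^*\circ r_h$ and $\theta^\bb(\tau_h(g))=\theta^\ba(g)$. Hence $r_h(p^\ba\xi_i)$ is the $\theta^\bb$-component of $r_h(\xi_i)$.

Now $r_h(\xi_i)$ is the pull-back of $r(e_N)$ under $(x,y)=(\eta x_{i+1}/x_i,\eta x_{i+2}/x_i)$. In Theorem \ref{otsubo}, only the term indexed by $(b_{i+1},b_{i+2})$ contributes to this component. Since $b_{i+1}+b_{i+2}-N=-b_i$, the form $\omega_N^{b_{i+1},b_{i+2}}$ pulls back to $\eta^{-b_i}\omega^\bb$.

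Represent $h$ by an integer and write $ha_i=b_i+nN$. Then $s_i(h)=(-1)^n$ and $\eta^N=-1$, so that $\eta^{-b_i}=\ve^{-a_i}s_i(h)$. The reflection formula gives
$$B(\beta_{i+1},\beta_{i+2})=\pi^{-1}\Gamma(\beta_0)\Gamma(\beta_1)\Gamma(\beta_2)\sin\pi\beta_i.$$
Altogether,
\begin{equation}\label{step}
r_h(\xi_i^\ba)=-\frac{s_i(h)}{2N\,\Gamma(\beta_0)\Gamma(\beta_1)\Gamma(\beta_2)}\cdot\frac{\pi F(\beta_{i+1},\beta_{i+2})}{\sin\pi\beta_i}\;\omega^\bb.
\end{equation}

\subsection{Bessel moments}

Theorem \ref{main} (i) follows from \eqref{step} and the next identity.

\begin{proposition}\label{bessel}
For positive $\beta_0,\beta_1,\beta_2$ with sum $1$, we have
$$\frac{\pi F(\beta_{i+1},\beta_{i+2})}{\sin\pi\beta_i}=8R_i(\beta).$$
\end{proposition}

\begin{proof}
We may assume $i=2$. Multiply the two integrals defining $F(\beta_0,\beta_1)$ by
$$\frac\pi{\sin\pi\beta_2}=\int_0^\infty\frac{t^{\beta_0+\beta_1-1}}{1+t}\,dt.$$
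Substitute $(u,v)=(U/t,V/t)$ in $\widetilde F(\beta_0,\beta_1)$, and $(u,v)=(t/U,t/V)$ in $\widetilde F(1-\beta_0,1-\beta_1)$. Both integrands are positive, so we may integrate first in $t$. We obtain
$$\frac{\pi F(\beta_0,\beta_1)}{\sin\pi\beta_2}=\int_0^\infty\!\!\int_0^\infty U^{\beta_0}V^{\beta_1}(J-J')\,\frac{dU\,dV}{UV},$$
where
$$J=\int_{U+V}^\infty q(t)\,dt,\qquad J'=\int_0^{UV/(U+V)}q(t)\,dt,\qquad q(t)=\frac t{(t-U)(t-V)(t+1)}.$$

For $U\neq V$, write
$$q(t)=\frac{c_0}{t-U}+\frac{c_1}{t-V}-\frac c{t+1},\qquad c=c_0+c_1=\frac1{(1+U)(1+V)}.$$
Then
\begin{align*}
J&=-c_0\log V-c_1\log U+c\log(1+U+V),\\
J'&=c_0\log U+c_1\log V-c\log(U+V+UV).
\end{align*}
Hence $J-J'=c\log\lambda$, where
$$\lambda=(1+U+V)\Bigl(1+\frac1U+\frac1V\Bigr)=1+\frac{(1+U)(1+V)(U+V)}{UV}.$$
Let $d\mu$ be the positive measure $\frac{\log\lambda}{\lambda-1}\frac{dU\,dV}{UV}$ on $\R_{>0}^2$. We have shown that
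\begin{equation}\label{kernel}
\frac{\pi F(\beta_0,\beta_1)}{\sin\pi\beta_2}=\int U^{\beta_0}V^{\beta_1}\Bigl(\frac1U+\frac1V\Bigr)d\mu.
\end{equation}

The passage to Bessel functions is the usual one for Feynman integrals (cf. \cite{bbbg}). Let $\nu_0+\nu_1+\nu_2=0$. In the product of the integrals defining the three $\BK_{\nu_j}(t)$, write the variables as $\rho U,\rho V,\rho$ and integrate over $\rho$. This gives
$$\BK_{\nu_0}(t)\BK_{\nu_1}(t)\BK_{\nu_2}(t)=\frac14\int_0^\infty\!\!\int_0^\infty U^{\nu_0}V^{\nu_1}\BK_0(t\sqrt\lambda)\,\frac{dU\,dV}{UV}.$$
We also have the classical formula
$$\int_0^\infty t\,\BK_0(t)\BK_0(t\sqrt\lambda)\,dt=\frac{\log\lambda}{2(\lambda-1)},$$
which follows from Bessel's equation by integration by parts. Therefore
\begin{equation}\label{moments}
8M_0(\beta)=\int U^{\beta_0-1}V^{\beta_1}d\mu,\qquad 8M_1(\beta)=\int U^{\beta_0}V^{\beta_1-1}d\mu.
\end{equation}
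Their sum is \eqref{kernel}.
\end{proof}

\begin{corollary}\label{triangle}
Let $\{i,j,l\}=\{0,1,2\}$.
\begin{enumerate}
\item $0<R_l(\beta)<R_i(\beta)+R_j(\beta)$.
\item $R_j(\beta)-R_i(\beta)$ has the same sign as $\beta_j-\beta_i$, and as $\sin\pi\beta_j-\sin\pi\beta_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) holds since $R_i+R_j-R_l=2M_l>0$.

For (ii), take $(i,j)=(0,1)$. Then $R_1-R_0=M_0-M_1$. The measure $\mu$ is symmetric in $U$ and $V$, so \eqref{moments} gives
$$16(R_1-R_0)=\int\bigl(U^{\beta_0}V^{\beta_1}-U^{\beta_1}V^{\beta_0}\bigr)\Bigl(\frac1U-\frac1V\Bigr)d\mu.$$
Off the diagonal the integrand has the sign of $\beta_1-\beta_0$. The last assertion holds because the $\pi\beta_i$ are the angles of a triangle.
\end{proof}

\subsection{Signs and the end of the proof}

For $\ba\in I_N$, consider the real matrix with three columns
$$\mathcal R_\ba=\bigl(s_i(h)R_i(\beta)\bigr)_{h\in\Sigma_\ba,\ i=0,1,2}.$$
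Recall that $\beta$ depends on $h$. The products $s_i(h)s_j(h)$ and the numbers $|\sin(\pi ha_i/N)|$ are even functions of $h$. So any assertion about them which holds on $\Sigma_\ba$ holds on all of $(\Z/2N\Z)^*$.

\begin{proposition}\label{rank}
The rank of $\mathcal R_\ba$ is at least $d(\ba)$.
\end{proposition}

\begin{proof}
Dividing $N$ and $\ba$ by a common factor changes neither the set of rows nor $d(\ba)$. So assume that $\ba$ is primitive.

\emph{The case of odd $N$.} Suppose that
$$\sum_i\lambda_is_i(h)R_i(\beta)=0\qquad(h\in\Sigma_\ba)$$
is a non-trivial real relation, and that the $a_i$ with $\lambda_i\neq0$ are distinct. Number the indices so that $|\lambda_0|\geq|\lambda_1|\geq|\lambda_2|$. Then $\lambda_1\neq0$, since $R_0>0$. By Corollary \ref{triangle} (i),
$$|\lambda_0|R_0+|\lambda_1|R_1>|\lambda_2|R_2.$$
Hence $\lambda_0s_0(h)$ and $\lambda_1s_1(h)$ always have opposite signs, and $s_0s_1$ is constant.

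Let $\tilde a_i$ be the even one of $a_i$ and $a_i+N$, and put $\vartheta_i=\tilde a_i/2N\in(0,1)$. Up to a sign independent of $h$, we have $s_i(h)=\sgn\sin2\pi h\vartheta_i$, and this depends only on $h$ modulo $N$. Since $N$ is odd, we can take $h\equiv2^n\pmod N$ for any $n\geq0$.

The sign of $\sin(2\pi2^n\vartheta_i)$ records the $(n+1)$-st binary digit of $\vartheta_i$. So the digits of $\vartheta_0$ and $\vartheta_1$ either all agree or all differ. In the first case $a_0=a_1$. In the second case $\vartheta_0+\vartheta_1=1$, so that $a_2\equiv0$. Both are excluded, and the rank is at least $\sharp\{a_0,a_1,a_2\}$.

\emph{The case of even $N$.} Exactly one $a_i$ is even, say $a_2$. Replacing $h$ by $h+N$ preserves $\beta$ and $s_2$, and reverses $s_0$ and $s_1$. So the last column is not in the span of the first two, and the rank is at least $2$.

Suppose that $a_0\neq a_1$ and that the first two columns are proportional. We must show that $\ba$ is exceptional. Both $s_0s_1$ and $R_0/R_1$ are constant. By Corollary \ref{triangle} (ii), after exchanging the two indices if necessary,
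\begin{equation}\label{sines}
|1-\ve^{2ha_0}|<|1-\ve^{2ha_1}|\qquad\text{for all }h\in(\Z/2N\Z)^*.
\end{equation}
Taking the product over $h$, we see that $1-\ve^{2a_1}$ is not a unit. Hence $\ve^{2a_1}$ has prime power order.

Write $N=2^em$ with $m$ odd. As $a_1$ is odd, this order is $2^e$, and $m\mid a_1$. By primitivity, $a_0$ is prime to $N$. If $m=1$, the two sides of \eqref{sines} would have the same product over $h$. So $m\geq3$.

Fix the class of $h$ modulo $2^{e+1}$. Then $s_1(h)$ is constant, hence so is $s_0(h)$. For a suitable choice of the class, $\ve^{ha_0}$ runs through the numbers $\sigma\rho$, where $\sigma=\exp(\pi\sqrt{-1}/2^e)$ and $\rho$ is any primitive $m$-th root of unity. So all the numbers $\operatorname{Im}(\sigma\rho)$ have the same sign. Since
$$\operatorname{Im}(\sigma\rho)+\operatorname{Im}(\sigma\overline\rho)=2\operatorname{Im}(\sigma)\operatorname{Re}(\rho),$$
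all the numbers $\operatorname{Re}(\rho)$ have the same sign too.

For $m\geq5$ this fails, because $\cos\frac{2\pi}m>0>\cos\frac{(m-1)\pi}m$. Thus $m=3$. If $e\geq2$, the two numbers $\sin(\frac\pi{2^e}\pm\frac{2\pi}3)$ have opposite signs. Thus $e=1$. We conclude that $N=6$, $a_1=3$ and $a_0\equiv\pm1$, so $\ba$ is exceptional.
\end{proof}

We can now finish the proof of Theorem \ref{main}. By (i) and Proposition \ref{rank}, the image of $S_N^\ba$ under $(r_h)_h$ has dimension at least $d(\ba)$. By Corollary \ref{upper}, the source has dimension at most $d(\ba)$. This proves (ii) and shows that $(r_h)_h$ is injective on each $S_N^\ba$. Its kernel on $S_N\otimes\C$ is stable under $G$, so it is zero.

Let $k$ be any number field. An element in the kernel of (iii) still has zero regulator after base change to $kL$. It lies in $S_{N,L}\otimes\R$ by Proposition \ref{generators}, and every $\tau_h$ extends to $kL$. So it is killed by all the $r_h$, and it vanishes. \qed

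\subsection{Examples}

For a prime $N\geq5$, Corollary \ref{rational} gives $\dim_\Q S_{N,\Q}=3(N-3)$. For $N=5$ this is the genus. For $N=7$ it is $12$, while the genus is $15$. So the three dimensions not reached in \cite[\S4.12]{otsubo} cannot be supplied by cuspidal elements.

For $N=4$ and $k=\Q(\mu_8)$, Corollary \ref{total} gives the dimension $12$, which is $[k:\Q]$ times the genus. Hence $S_{4,k}$ maps isomorphically onto a $\Q$-structure of the Deligne cohomology.

For $N=6$, Proposition \ref{six} and \eqref{step} imply the identity of hypergeometric values
$$F\bigl(\tfrac16,\tfrac13\bigr)=6\,F\bigl(\tfrac13,\tfrac12\bigr).$$
This agrees with the numerical results of \cite[\S4.1]{otsubo-jacobi}.

For $N=3$, it is proved in \cite{otsubo-values} that $L'(h^1(X_3),0)=F(\frac13,\frac13)/(6\sqrt3\pi)$ over $\Q$. By Proposition \ref{bessel}, this becomes
$$L'(h^1(X_3),0)=\frac4{3\pi^2}\int_0^\infty t\,\BK_0(t)\BK_{1/3}(t)^2\BK_{2/3}(t)\,dt.$$

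\end{document}
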